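# PNL to HOL and back: completeness corrected, and proved without models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowek and Gabbay translate restricted Permissive-Nominal Logic (PNL) into higher-order logic (HOL). Their main theorem says that the translation is sound and complete. Their argument for completeness builds models of HOL out of nominal renaming sets.

We show that the completeness statement is false as printed, and give a short syntactic proof of a corrected statement. The original translation is complete under one extra condition on free atoms. After a change to one clause, it is sound and complete for every sequent, given a long enough list of atoms that can be read off the sequent.

The proof reads a HOL derivation back as a PNL derivation, rule by rule. It uses no models and no cut-elimination theorem.

## 1. Introduction

Permissive-Nominal Logic is a first-order logic whose terms can bind names [4]. Its names are called *atoms* and its variables *unknowns*. Each unknown $X$ has a *permission set* $\mathit{pms}(X)$, consisting of the atoms that may occur free in its instances. Instantiating an unknown may capture atoms.

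In higher-order logic, substitution avoids capture. Dowek and Gabbay [3] bridge the difference by fixing a finite list $D$ of atoms. Each unknown becomes a function variable, applied to those atoms of $D$ that it permits. A condition called *capture typing* says that $D$ records all possible captures. When it holds, we say that $D$ *covers* the sequent.

Write $\lfloor-\rfloor$ for the translation, $\vdash$ for derivability in restricted PNL (PNL without equivariance), and $\vdash_\lambda$ for derivability in HOL. The main theorem of [3] has two halves.

- *Soundness* [3, Theorem 4.16]. If $D$ covers every sequent in a derivation of $\Phi\vdash\Psi$, then $\lfloor\Phi\rfloor\vdash_\lambda\lfloor\Psi\rfloor$.
- *Completeness* [3, Theorem 8.11]. If $D$ covers $\Phi$ and $\Psi$, and $\lfloor\Phi\rfloor\vdash_\lambda\lfloor\Psi\rfloor$, then $\Phi\vdash\Psi$.

### 1.1. On the statement

The second half cannot be proved as printed, because it is false. If $a\notin\mathit{pms}(X)$, then PNL does not derive
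$$\forall X.\mathsf P(X)\vdash \mathsf P(a),$$
but HOL derives its translation, for every $D$ (Proposition 4.7). We prove the following instead, leaving both logics unchanged.

1. Soundness holds as soon as $D$ covers the end sequent (Theorem 4.6). This is stronger than the printed statement.
2. Completeness holds for the original translation if every free atom of the sequent lies in $\mathit{pms}(X)\setminus D$ for every quantified $X$ (Theorem 6.3). A single offending atom can make it fail.
3. Change the translation of $\mathsf P(r)$ from $\mathsf g_{\mathsf P}\lfloor r\rfloor$ to $\mathsf g_{\mathsf P}(\lambda D.\lfloor r\rfloor)$. Then for **every** sequent, and every $D$ containing an explicit finite set of atoms,
$$\Phi\vdash\Psi\quad\text{if and only if}\quad\lfloor\Phi\rfloor\vdash_\lambda\lfloor\Psi\rfloor$$
(Theorem 6.4). There is no restriction on signatures, sorts, quantifiers or permission sets.

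One argument proves both (2) and (3). The device of adding $\lambda D$ comes from Levy and Villaret's work on unification [8]. Subsection 7.1 discusses this and other earlier work.

### 1.2. Map of the paper

Sections 2 and 3 recall the two logics. Section 4 gives the translation, its soundness, and the counterexamples.

Sections 5 and 6 prove completeness. The two calculi have the same rules, so the difficulty is that HOL may instantiate a quantifier with a term that is not a translation. We map every HOL term of the right type back to a PNL term, replacing the parts we cannot read by a fixed unknown. This map commutes with the substitutions that arise in a derivation (Lemma 5.4). Completeness follows by induction on the derivation.

We use no result of [3]. We take for granted only elementary facts about binding and substitution, and the existence and uniqueness of β-normal forms of simply-typed terms.

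## 2. Restricted permissive-nominal logic

### 2.1. Syntax

**Definition 2.1.** *Sorts* are built from name sorts $\nu$ and base sorts $\tau$ by
$$\alpha::=\nu\mid\tau\mid(\alpha,\dots,\alpha)\mid[\nu]\alpha .$$
A signature provides term-formers $\mathsf f:(\alpha)\tau$ and proposition-formers $\mathsf P:\alpha$.

Each name sort has countably many *atoms*. A fixed set $\mathbb A^<$ contains infinitely many atoms of each sort, and omits infinitely many. A *permission set* is a set of atoms that differs finitely from $\mathbb A^<$. Each *unknown* $X$ has a sort and a permission set $\mathit{pms}(X)$, and there are infinitely many unknowns for each choice of these.

A *permutation* $\pi$ is a sort-preserving bijection on atoms that moves finitely many of them. It *fixes* a set when it fixes each element.

**Definition 2.2.** *Terms* and *propositions* are the well-sorted expressions
$$r::=a\mid(r,\dots,r)\mid\mathsf f(r)\mid[a]r\mid\pi\cdot X,\qquad \phi::=\bot\mid\phi\Rightarrow\phi\mid\mathsf P(r)\mid\forall X.\phi .$$
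Here $[a]r:[\nu]\alpha$ when $a:\nu$ and $r:\alpha$. We write $X$ for $\mathit{id}\cdot X$.

A permutation acts on all atoms of a term, including abstracted ones, with $\pi\cdot(\pi'\cdot X)=(\pi\pi')\cdot X$. *Free atoms* are given by
$$\mathit{fa}(a)=\{a\},\qquad \mathit{fa}([a]r)=\mathit{fa}(r)\setminus\{a\},\qquad \mathit{fa}(\pi\cdot X)=\pi\cdot\mathit{pms}(X),$$
and by unions in all other cases. In particular $\mathit{fa}(\forall X.\phi)=\mathit{fa}(\phi)$.

Syntax is taken up to *α-equivalence*. This is generated by two kinds of step: replacing a subterm $r$ by $(a\ b)\cdot r$ when $a,b\notin\mathit{fa}(r)$, and renaming a quantified unknown to a fresh one with the same sort and permission set. It follows that
$$[a]r=[b](b\ a)\cdot r\quad\text{if } b\notin\mathit{fa}(r),\tag{1}$$
$$\pi\cdot X=\pi'\cdot X\quad\text{if $\pi$ and $\pi'$ agree on }\mathit{pms}(X).\tag{2}$$
For (2), note that $\pi'\pi^{-1}$ is a product of swappings of atoms outside $\mathit{fa}(\pi\cdot X)$.

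**Definition 2.3.** A *substitution* $\theta$ assigns to finitely many unknowns $X$ a term $\theta(X)$ of the same sort, with $\mathit{fa}(\theta(X))\subseteq\mathit{pms}(X)$. It leaves other unknowns alone. It acts structurally, renaming quantified unknowns as usual, with
$$(\pi\cdot X)\theta=\pi\cdot\theta(X),\qquad([a]r)\theta=[a](r\theta).$$

### 2.2. Sequents and derivability

**Definition 2.4.** Let $\Phi$ and $\Psi$ range over finite sets of propositions, as in the completeness argument of [3]. A comma denotes union, not necessarily disjoint. *Restricted PNL* has these rules:
$$\frac{}{\Phi,\phi\vdash\phi,\Psi}\,(\mathrm{Ax})\qquad\frac{}{\Phi,\bot\vdash\Psi}\,(\bot\mathrm L)$$
$$\frac{\Phi\vdash\phi,\Psi\qquad\Phi,\psi\vdash\Psi}{\Phi,\phi\Rightarrow\psi\vdash\Psi}\,({\Rightarrow}\mathrm L)\qquad\frac{\Phi,\phi\vdash\psi,\Psi}{\Phi\vdash\phi\Rightarrow\psi,\Psi}\,({\Rightarrow}\mathrm R)$$
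$$\frac{\Phi,\phi[X:=s]\vdash\Psi}{\Phi,\forall X.\phi\vdash\Psi}\,(\forall\mathrm L)\qquad\frac{\Phi\vdash\phi,\Psi}{\Phi\vdash\forall X.\phi,\Psi}\,(\forall\mathrm R)$$
In (∀L), the *witness* $s$ has the sort of $X$ and $\mathit{fa}(s)\subseteq\mathit{pms}(X)$. In (∀R), the *eigenvariable* $X$ is not free in $\Phi,\Psi$.

*Full* PNL differs only in having the axiom $\Phi,\phi\vdash\pi\cdot\phi,\Psi$.

## 3. Higher-order logic

**Definition 3.1.** HOL terms are simply-typed λ-terms with tuples. There is a base type $o$ of propositions, and there are constants $\bot:o$, ${\Rightarrow}:o\to o\to o$ and $\forall_\beta:(\beta\to o)\to o$. We write $\forall Z.\xi$ for $\forall_\beta(\lambda Z.\xi)$.

Terms are identified up to αβ-conversion. The shape, size and free variables of a term are those of its β-normal form.

Derivability $\Xi\vdash_\lambda\Theta$ is given by the six rules of Definition 2.4, with variables in place of unknowns. Substitution avoids capture, and a witness may be any term of the right type.

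**Remark 3.2.** This is the calculus of [3, Figure 3], where β-conversion is implicit (it is needed for soundness). As there, we have no projections, no η-conversion and no cut rule.

**Lemma 3.3.** *Let $V$ be a set of variables that omits infinitely many variables of each type. Suppose $\Xi\vdash_\lambda\Theta$, and no variable of $V$ is free in $\Xi,\Theta$. Then the sequent has a derivation in which:*

1. *(Ax) is never applied to an implication or a quantification;*
2. *no witness has a free variable in $V$.*

*Proof.* An axiom on $\xi\Rightarrow\chi$ follows from axioms on $\xi$ and $\chi$ by (⇒L) and (⇒R). An axiom on $\forall Z.\xi$, with $Z$ fresh, follows from an axiom on $\xi$ by (∀L) with witness $Z$, and then (∀R). Induction on size gives the first property.

Finitely many variables of $V$ are now free in witnesses. Swap each, throughout the derivation, with a new variable of the same type outside $V$. This preserves the rules, the first property and the end sequent. ∎

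## 4. The translation and its soundness

### 4.1. From PNL to HOL

**Notation 4.1.** Fix a finite list $D$ of distinct atoms. For an unknown $X$, let $D_X$ be the sublist of atoms in $\mathit{pms}(X)$, and put
$$H_X=\mathit{pms}(X)\setminus D .$$
The translation displays the atoms of $D_X$ and hides those of $H_X$. For a list $L$ of atoms, $\lambda L.t$, $t\,L$ and $[L]r$ denote iterated λ-abstraction, application and atoms-abstraction.

Fix also a list $C$, which is **either empty or equal to $D$**. Empty $C$ gives the translation of [3]. We call the case $C=D$ the *closed* translation. Everything below applies to both cases unless we say otherwise.

**Definition 4.2.** Translate name sorts and base sorts to distinct base types other than $o$. Translate tuple sorts componentwise, and put $\lfloor[\nu]\alpha\rfloor=\lfloor\nu\rfloor\to\lfloor\alpha\rfloor$. This map on sorts is injective.

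Regard each atom of sort $\nu$ as a HOL variable of type $\lfloor\nu\rfloor$, leaving infinitely many variables of each type that are not atoms. Then permutations act on HOL terms. Write $\mathit{fa}(t)$ for the set of atoms free in $t$.

Give each unknown $X$ its own variable $\hat X$, which is not an atom. Take constants $\mathsf g_{\mathsf f}$ and $\mathsf g_{\mathsf P}$, and define
$$\begin{aligned}
\lfloor a\rfloor&=a &\lfloor\bot\rfloor&=\bot\\
\lfloor(r_1,\dots,r_n)\rfloor&=(\lfloor r_1\rfloor,\dots,\lfloor r_n\rfloor)\qquad &\lfloor\phi\Rightarrow\psi\rfloor&=\lfloor\phi\rfloor\Rightarrow\lfloor\psi\rfloor\\
\lfloor\mathsf f(r)\rfloor&=\mathsf g_{\mathsf f}\lfloor r\rfloor &\lfloor\mathsf P(r)\rfloor&=\mathsf g_{\mathsf P}(\lambda C.\lfloor r\rfloor)\\
\lfloor[a]r\rfloor&=\lambda a.\lfloor r\rfloor &\lfloor\forall X.\phi\rfloor&=\forall\hat X.\lfloor\phi\rfloor\\
\lfloor\pi\cdot X\rfloor&=\hat X\,(\pi\cdot D_X).
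\end{aligned}$$
The types of $\hat X$, $\mathsf g_{\mathsf f}$ and $\mathsf g_{\mathsf P}$ are those that give $\lfloor r\rfloor:\lfloor\alpha\rfloor$ for $r:\alpha$, and $\lfloor\phi\rfloor:o$.

Immediate inductions show that
$$\lfloor\pi\cdot r\rfloor=\pi\cdot\lfloor r\rfloor,\qquad\mathit{fa}(\lfloor r\rfloor)\subseteq\mathit{fa}(r),\qquad\mathit{fa}(\lfloor\phi\rfloor)\subseteq\mathit{fa}(\phi)\setminus C,\tag{3}$$
and that $\hat X$ is free in $\lfloor\phi\rfloor$ exactly when $X$ is free in $\phi$. Hence the translation respects α-equivalence.

Both soundness and completeness use the following identity. If $t$ has the type of $\hat X$ and $\pi$ fixes $\mathit{fa}(t)$, then $\pi\cdot t=t$, and so
$$t\,(\pi\cdot D_X)=\pi\cdot(t\,D_X).\tag{4}$$

### 4.2. Capture typing

**Definition 4.3.** An occurrence $\pi\cdot X$ is *covered* when $\pi$ fixes $H_X$ and no abstraction $[a]$ above the occurrence has $a\in H_X$. The list $D$ *covers* a proposition, or a set of propositions, when all occurrences of unknowns in it are covered.

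This is the judgement $D\vdash\phi$ of [3, Definition 4.7], with its rules unfolded.

**Remark 4.4.** If an occurrence of $X$ is covered, then $H_X\subseteq\mathit{fa}(r)$ for every subterm $r$ containing it. An α-conversion of such an $r$ swaps two atoms outside $\mathit{fa}(r)$, so the occurrence stays covered. Thus covering does not depend on representatives.

Extending $D$ preserves covering. Every sequent is covered by a list of the atoms that are abstracted or permuted in it.

### 4.3. Soundness

**Lemma 4.5.** *Suppose $[X:=s]$ is a substitution and the free occurrences of $X$ in $\phi$ are covered. Put $t=\lambda D_X.\lfloor s\rfloor$. Then $\lfloor\phi[X:=s]\rfloor=\lfloor\phi\rfloor[\hat X:=t]$.*

*Proof.* Rename the quantified unknowns of $\phi$ away from $X$ and $s$. By (3), $\mathit{fa}(t)\subseteq H_X$. No λ above an occurrence of $\hat X$ binds an atom of $H_X$, by covering and because $C\subseteq D$. So $t$ can be put in place of each $\hat X$ without renaming any binder above it. At an occurrence $\pi\cdot X$, equations (4) and (3) give
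$$t\,(\pi\cdot D_X)=\pi\cdot\lfloor s\rfloor=\lfloor\pi\cdot s\rfloor.\qquad∎$$

**Theorem 4.6 (Soundness).** *If $D$ covers $\Phi,\Psi$ and $\Phi\vdash\Psi$, then $\lfloor\Phi\rfloor\vdash_\lambda\lfloor\Psi\rfloor$.*

*Proof.* We use induction on the derivation, assuming only that the occurrences of *bound* unknowns are covered. This assumption passes from the conclusion of a rule to its premises. In particular, (∀L) introduces only free occurrences of unknowns, and does not change the permutations or abstractions over bound ones.

Each rule now translates to the same rule of HOL. For (∀L), use Lemma 4.5. For (∀R), $\hat X$ is fresh for the translated context because $X$ is fresh for the original one. ∎

### 4.4. Covering does not suffice for completeness

**Proposition 4.7.** *Let $D$ be any list, and let $X$ and $a$ have sort $\nu$. Each sequent below is covered by $D$ and has a derivable translation, but is not derivable in restricted PNL.*

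1. *For $C$ empty and $a\notin\mathit{pms}(X)$:*
$$\forall X.\mathsf P(X)\vdash\mathsf P(a).$$
2. *For either choice of $C$ and any $a\notin C\cup H_X$, with $B$ a list of new atoms of the same sorts as $D_X$:*
$$\forall X.\mathsf Q(a,[D_X]X)\vdash\mathsf Q(a,[B]a).$$

*In particular, Theorem 8.11 of [3] is false.*

*Proof.* Covering is immediate. In HOL, both translations follow from (Ax) by (∀L) with witness $\lambda B.a$, taking $B$ as in part 2.

In PNL, work upwards from either sequent. The only rule with premises that ever applies is (∀L). So a derivation would need an instance of the left-hand proposition to equal the right-hand one. Any witness $s$ has $\mathit{fa}(s)\subseteq\mathit{pms}(X)$. In part 1, this gives $s\neq a$. In part 2, it gives $\mathit{fa}([D_X]s)\subseteq H_X$, so $a$ is free in $[B]a$ but not in $[D_X]s$. ∎

**Remark 4.8.** Part 1 shows that enlarging $D$ does not rescue the original translation. Part 2, with $a\in D_X$, shows that it can fail even when $X$ permits every free atom of the sequent. Full PNL does not derive that sequent either, since in every permutation of $\mathsf Q(a,[D_X]s)$ the first argument is not free in the second. Both examples also work with $X$ of base sort, using a term $\mathsf{var}(a)$ for $a$.

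The argument of [3] breaks at the second part of its Lemma 8.4. This asserts that renaming atoms in the value of one variable preserves truth. It fails for $\mathsf g_{\mathsf Q}(Z,Z')$ when $\mathsf Q$ is interpreted as equality of atoms. The quantifier case of [3, Lemma 8.9] uses it to move an arbitrary value into a permission set.

## 5. Reading HOL terms back into PNL

Fix a permission set $S$ disjoint from $C$. We will choose it in Theorem 6.3, as the set of atoms that HOL witnesses may use freely. For each sort $\alpha$, fix an unknown $O_\alpha$ of that sort with $\mathit{pms}(O_\alpha)=S$.

### 5.1. Terms

**Definition 5.1.** For a HOL term $t:\lfloor\alpha\rfloor$, define a PNL term $t^\circ:\alpha$ by recursion on its β-normal form:
$$\begin{aligned}
a^\circ&=a\\
(t_1,\dots,t_n)^\circ&=(t_1^\circ,\dots,t_n^\circ)\\
(\mathsf g_{\mathsf f}\,t)^\circ&=\mathsf f(t^\circ)\\
(\lambda a.t)^\circ&=[a]t^\circ&&\text{choosing the bound variable to be an atom }a\notin S\\
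(\hat X\,(\pi\cdot D_X))^\circ&=\pi\cdot X&&\text{if }H_X\subseteq S\text{ and }\pi\text{ fixes }H_X\\
t^\circ&=O_\alpha&&\text{in every other case.}
\end{aligned}$$

The last clause deals with everything that has no nominal counterpart. Examples are $\hat X\,a\,a$, an $\hat X$ with the wrong number of arguments, and a term headed by an unrelated higher-order variable.

**Lemma 5.2.** *The term $t^\circ$ is well-defined, and:*

1. $\mathit{fa}(t^\circ)\subseteq S\cup\mathit{fa}(t)$;
2. *if $\kappa$ is a permutation fixing $S$, then $(\kappa\cdot t)^\circ=\kappa\cdot t^\circ$.*

*Proof.* We prove the three claims together, by induction on the size of $t$.

The first five clauses apply to disjoint classes of terms. Each class is preserved by $\kappa$ and $\kappa^{-1}$. For the fifth, this is because $H_X\subseteq S$, so that $\kappa^{\pm1}\pi$ fixes $H_X$ whenever $\pi$ does. Hence the same clause applies to $t$ and to $\kappa\cdot t$.

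- *Atoms, tuples and term-formers.* These cases are immediate.
- *The case $\lambda a.u$.* Any other permitted representative is $\lambda b.(b\ a)\cdot u$ with $b\notin S\cup\mathit{fa}(u)$. By induction, $b\notin\mathit{fa}(u^\circ)$ and $((b\ a)\cdot u)^\circ=(b\ a)\cdot u^\circ$. So the two results agree, by (1). Parts 1 and 2 follow by induction, using $\kappa(a)\notin S$.
- *The case $\hat X\,(\pi\cdot D_X)$.* Two choices of $\pi$ agree on $D_X$ and on $H_X$, so they give the same result, by (2). Its free atoms are those of $\pi\cdot D_X$ and $H_X$, which gives part 1. Both sides of part 2 equal $(\kappa\pi)\cdot X$.
- *The last case.* We have $\mathit{fa}(O_\alpha)=S$, and $\kappa\cdot O_\alpha=O_\alpha$ by (2). ∎

### 5.2. Substitutions

**Definition 5.3.** A PNL term is *tame* when it can be written so that:

- no atom of $S$ is abstracted;
- at each occurrence $\pi\cdot X$, we have $H_X\subseteq S$ and $\pi$ fixes $H_X$.

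A proposition is *tame* when its terms are tame and $S\subseteq H_X$ for each quantified $X$. Subformulas of tame propositions are tame.

A HOL substitution $\sigma$ is *admissible* when its domain consists of finitely many variables $\hat X$, each satisfying $\mathit{fa}(\sigma(\hat X))\subseteq S\subseteq H_X$. For these $X$, put
$$\sigma^\circ(X)=(\sigma(\hat X)\,D_X)^\circ .$$
By Lemma 5.2, $\mathit{fa}(\sigma^\circ(X))\subseteq S\cup D_X\subseteq\mathit{pms}(X)$. So $\sigma^\circ$ is a PNL substitution.

**Lemma 5.4.** *If $r$ is tame and $\sigma$ is admissible, then $(\lfloor r\rfloor\sigma)^\circ=r\sigma^\circ$.*

*Proof.* We use induction on a tame representative of $r$. Atoms, tuples and term-formers are immediate.

- *The case $[a]r$.* Since $a\notin S$, it is not free in any value of $\sigma$. So $\lfloor[a]r\rfloor\sigma=\lambda a.(\lfloor r\rfloor\sigma)$, which reads back as $[a](r\sigma^\circ)$.
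- *The case $\pi\cdot X$, with $\hat X$ outside the domain of $\sigma$.* This is the fifth clause of Definition 5.1.
- *The case $\pi\cdot X$, with $\sigma(\hat X)=t$.* Here $\pi$ fixes $H_X$, and $\mathit{fa}(t)\subseteq S\subseteq H_X$. By (4) and Lemma 5.2,
$$(t\,(\pi\cdot D_X))^\circ=(\pi\cdot(t\,D_X))^\circ=\pi\cdot(t\,D_X)^\circ=(\pi\cdot X)\sigma^\circ.\qquad∎$$

## 6. Completeness

### 6.1. Reading derivations back

**Definition 6.1.** Whenever $\phi$ is tame and $\sigma$ is admissible, call the PNL proposition $\phi\sigma^\circ$ a *reading* of the HOL proposition $\lfloor\phi\rfloor\sigma$.

Call a HOL derivation *clean* when it has the two properties of Lemma 3.3, with $V$ the set of atoms outside $S$.

A proposition may have several readings. All have the same outermost connective as the proposition itself.

**Proposition 6.2.** *Suppose $\Xi\vdash_\lambda\Theta$ has a clean derivation. Suppose $\Phi$ contains a reading of each member of $\Xi$, and $\Psi$ contains a reading of each member of $\Theta$. Then $\Phi\vdash\Psi$.*

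*Proof.* We use induction on the height of the derivation, for all $\Phi$ and $\Psi$ at once. Since contexts are sets, a PNL rule may keep its principal proposition in its premises.

- *The case (⊥L).* The only reading of $\bot$ is $\bot$, so (⊥L) applies.

- *The case (Ax).* It suffices to show that the principal proposition has only one reading, since that reading then lies in both $\Phi$ and $\Psi$. By cleanness, the proposition is $\bot$ or has the form $\mathsf g_{\mathsf P}\,u$. Suppose $\mathsf g_{\mathsf P}\,u=\lfloor\mathsf P(r)\rfloor\sigma$, with $r$ tame and $\sigma$ admissible. Since $C$ is disjoint from $S$, we have $u=\lambda C.(\lfloor r\rfloor\sigma)$. By Lemma 5.4, the reading $\mathsf P(r\sigma^\circ)$ equals $\mathsf P((u\,C)^\circ)$, which does not depend on $r$ or $\sigma$.

- *The cases (⇒L) and (⇒R).* A reading of $\xi\Rightarrow\chi$ has the form $\phi\Rightarrow\psi$, where $\phi$ and $\psi$ are readings of $\xi$ and $\chi$. For (⇒L), induction gives $\Phi\vdash\phi,\Psi$ and $\Phi,\psi\vdash\Psi$. For (⇒R), it gives $\Phi,\phi\vdash\psi,\Psi$. Apply the same rule in PNL.

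In the two quantifier cases, the principal proposition is $\lfloor\forall X.\phi\rfloor\sigma$ and its given reading is $(\forall X.\phi)\sigma^\circ$. Rename $X$ so that $X$ and $\hat X$ are fresh for $\sigma$, $\sigma^\circ$, $\Phi$, $\Psi$ and the derivation. The proposition and its reading are then
$$\forall\hat X.(\lfloor\phi\rfloor\sigma)\qquad\text{and}\qquad\forall X.(\phi\sigma^\circ).$$

- *The case (∀R).* Swap the eigenvariable with $\hat X$ in the derivation of the premise. This preserves its height. It also preserves cleanness, since $\hat X$ is fresh and is not an atom. The new proposition in the premise is now $\lfloor\phi\rfloor\sigma$, which has the reading $\phi\sigma^\circ$. By induction, $\Phi\vdash\phi\sigma^\circ,\Psi$. Apply (∀R).

- *The case (∀L), with witness $t$.* Extend $\sigma$ to $\sigma_1$ by $\hat X\mapsto t$. Cleanness gives $\mathit{fa}(t)\subseteq S$ and tameness gives $S\subseteq H_X$, so $\sigma_1$ is admissible. Hence $s=\sigma_1^\circ(X)$ is a legal PNL witness for $X$. The new proposition in the premise is $\lfloor\phi\rfloor\sigma_1$, which has the reading $\phi\sigma_1^\circ=(\phi\sigma^\circ)[X:=s]$. By induction, $\Phi,(\phi\sigma^\circ)[X:=s]\vdash\Psi$. Apply (∀L). ∎

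### 6.2. The completeness theorems

**Theorem 6.3 (Completeness).** *Suppose $D$ covers $\Phi,\Psi$, and*
$$\mathit{fa}(\Phi,\Psi)\setminus C\ \subseteq\ \mathit{pms}(X)\setminus D\quad\text{for every }X\text{ quantified in }\Phi,\Psi.\tag{$*$}$$
*If $\lfloor\Phi\rfloor\vdash_\lambda\lfloor\Psi\rfloor$, then $\Phi\vdash\Psi$.*

*Proof.* Let $S$ be the intersection of the sets $H_X$ over the quantified unknowns $X$. If there are none, let $S=(\mathbb A^<\cup\mathit{fa}(\Phi,\Psi))\setminus C$. In both cases $S$ is a permission set disjoint from $C$, and it contains $\mathit{fa}(\Phi,\Psi)\setminus C$.

Using (1), rename the abstracted atoms of $\Phi,\Psi$ to lie outside $S$, outermost first. By Remark 4.4, each occurrence $\pi\cdot Y$ is still covered, and
$$H_Y\subseteq\mathit{fa}(\Phi,\Psi)\setminus C\subseteq S .$$
So every $\phi$ in $\Phi,\Psi$ is tame. Taking $\sigma$ empty, $\phi$ is a reading of $\lfloor\phi\rfloor$.

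By (3), the free atoms of the translated sequent lie in $S$. So Lemma 3.3 gives it a clean derivation, and Proposition 6.2 applies. ∎

For empty $C$, this is the printed theorem with the extra hypothesis $(*)$. In part 2 of Proposition 4.7, $(*)$ fails by the single atom $a$, so the bound cannot be relaxed by even one atom.

For the closed translation, $(*)$ places no restriction on the sequent.

**Theorem 6.4 (Soundness and completeness for all sequents).** *Let $\Phi,\Psi$ be any sequent, and let $D$ cover it. Extend $D$, if necessary, to contain the finite set $\mathit{fa}(\Phi,\Psi)\setminus\mathit{pms}(X)$ for each quantified $X$. Then the closed translation satisfies*
$$\Phi\vdash\Psi\quad\text{if and only if}\quad\lfloor\Phi\rfloor\vdash_\lambda\lfloor\Psi\rfloor .$$

*Proof.* The sets are finite because $\mathit{fa}(\Phi,\Psi)\setminus\mathbb A^<$ and $\mathbb A^<\setminus\mathit{pms}(X)$ are finite. The extended list still covers the sequent, and $(*)$ holds with $C=D$. Apply Theorems 4.6 and 6.3. ∎

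**Example 6.5.** For $\forall X.\mathsf P(X)\vdash\mathsf P(a)$ with $a\notin\mathit{pms}(X)$, take $D=[a]$. The closed translation is
$$\forall\hat X.\mathsf g_{\mathsf P}(\lambda a.\hat X)\ \vdash_\lambda\ \mathsf g_{\mathsf P}(\lambda a.a).$$
No instance of the left side equals the right side, because HOL substitution avoids capture. Capture-avoidance now enforces the permission set.

## 7. Conclusions

The argument of [3] passes through nominal sets, renaming sets and their exponentials, a free construction between them, a non-standard interpretation of HOL, and completeness and cut-elimination for PNL. Here these are replaced by one recursive map on terms, two lemmas about it, and an induction on derivations. The proof is effective: it turns a HOL derivation into a PNL derivation.

The list $D$ also depends only on the end sequent, whereas the soundness theorem of [3] chooses it from a derivation. So a sequent can be translated before any proof of it is known.

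### 7.1. The proof in perspective

The translation and the question of its completeness are due to Dowek and Gabbay [3]. We know of no earlier correction or alternative proof of their theorem. The term translation and capture typing go back to Dowek, Gabbay and Mulligan [5], and rest on the technique of raising [9]. Our soundness proof follows that of [3], adding the observation that witnesses need not be covered.

Levy and Villaret [8] reduce nominal unification to higher-order pattern unification. They observe that atoms left free by the translation give spurious solutions, and they remove these by binding all atoms in front of both sides of an equation. The closed translation applies their remedy to the argument of each predicate. They also translate patterns back to nominal terms, recovering a permutation from a list of arguments as in the fifth clause of Definition 5.1.

Gacek [7] relates derivations of αProlog to those of a logic with the ∇-quantifier, by raising variables and pushing ∇ down to atomic formulas. Related translations exist for equational logic [6] and for rewriting [2]. Replacing foreign subterms by a default is a familiar step in conservativity proofs.

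What we add are the counterexamples, the condition $(*)$, and a read-back defined on arbitrary HOL witnesses. Its default has permission set exactly $S$, so it is both a legal witness and invariant under the permutations that matter.

### 7.2. Limits and future work

Our theorems concern the calculi of [3]. For a presentation of HOL with a cut rule, one would first eliminate cuts; see [1] for non-extensional type theory.

The absence of η matters. Take $X:[\nu]\tau$ and $Y:\tau$, with $a\notin\mathit{pms}(X)$ and $\mathit{pms}(Y)=\mathit{pms}(X)\cup\{a\}$. PNL does not derive $\forall Y.\mathsf P([a]Y)\vdash\mathsf P(X)$, since an abstraction never equals an unknown. With η, HOL would derive its translation at $D=[a]$, using the witness $\hat X$.

Like [3], we do not translate the equivariant axiom of full PNL. The closed translation makes the atoms of $D$ explicit under each predicate, so it may be a useful starting point for expressing that symmetry.

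## References

[1] P. B. Andrews. Resolution in type theory. *Journal of Symbolic Logic* 36(3):414–432, 1971.

[2] J. Domínguez and M. Fernández. From nominal to higher-order rewriting and back again. *Logical Methods in Computer Science* 11(4:9), 2015.

[3] G. Dowek and M. J. Gabbay. PNL to HOL: from the logic of nominal sets to the logic of higher-order functions. *Theoretical Computer Science* 451:38–69, 2012. Numbering follows arXiv:2312.16239.

[4] G. Dowek and M. J. Gabbay. Permissive-nominal logic: first-order logic over nominal terms and sets. *ACM Transactions on Computational Logic* 13(3), 2012. arXiv:2312.16480.

[5] G. Dowek, M. J. Gabbay and D. P. Mulligan. Permissive nominal terms and their unification: an infinite, co-infinite approach to nominal techniques. *Logic Journal of the IGPL* 18(6):769–822, 2010.

[6] M. J. Gabbay and D. P. Mulligan. Universal algebra over lambda-terms and nominal terms: the connection in logic between nominal techniques and higher-order variables. In *LFMTP 2009*, ACM.

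[7] A. Gacek. Relating nominal and higher-order abstract syntax specifications. In *PPDP 2010*, ACM. arXiv:1003.5447.

[8] J. Levy and M. Villaret. Nominal unification from a higher-order perspective. *ACM Transactions on Computational Logic* 13(2), 2012. arXiv:1005.3731.

[9] D. Miller. Unification under a mixed prefix. *Journal of Symbolic Computation* 14(4):321–358, 1992.
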